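\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\title{Borel rectangular partitions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every free Borel action of $\Z^4$ has a Borel partition into large bounded rectangles, at most six of which meet at any point. It follows that the Borel regulation number of Gao and Jackson equals six in dimension four.
\end{abstract}

\maketitle

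\section{Introduction}

This paper takes up a problem of S.~Gao and S.~Jackson \cite{GJ26}: how many rectangles of a Borel rectangular partition are forced to meet at a point? They found the answer in dimensions two and three. Our main result gives it in dimension four.

Partitions of orbits into rectangles are a basic tool in the study of Borel actions of $\Z^n$. They underlie the proof of hyperfiniteness for abelian group actions \cite{GJ15} and a number of constructions in Borel combinatorics \cite{GJKS}. Such constructions are carried out one rectangle at a time and have to be reconciled where rectangles touch, so one wants these places to be as simple as possible.

Let $\Z^n$ act freely and in a Borel way on a standard Borel space $X$. A \textbf{rectangular partition} of $X$ is a partition into sets $R\cdot x$, where $R\subseteq\Z^n$ is a product of finite intervals. If we identify an orbit with $\Z^n$ and replace each point by the closed unit cube centered at it, the rectangles become boxes that tile $\R^n$. The \textbf{regulation number} of the partition is the largest number of these boxes having a common point. The \textbf{Borel regulation number} $\gamma_B(n)$ is the least regulation number of a nondegenerate Borel rectangular partition of the free part of the shift on $2^{\Z^n}$, and $\gamma_c(n)$ is its analog for clopen partitions. Nondegeneracy serves to exclude partitions into rectangles of lower dimension, and it holds whenever all the sides are long.

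The regulation number is always at least $n+1$. Tilings that attain this value have been studied in combinatorial geometry, see \cite{Reading}, \cite{HL}, and \cite{FG}. Gao and Jackson discovered that for $n\ge3$ they cannot be chosen in a Borel way. They proved \cite[Theorem 1.2]{GJ26} that $\gamma_B(2)=\gamma_c(2)=3$, that $\gamma_B(3)=\gamma_c(3)=5$, and that
\begin{equation}\label{eq:GJ}
 n+2\le\gamma_B(n)\le\gamma_c(n)\le 3\cdot2^{n-2}\qquad\text{for all }n\ge3.
\end{equation}
In the first case left open this gives $6\le\gamma_B(4)\le12$. We show that the lower bound is the truth.

\begin{theorem-nn}[see Theorem \ref{thm:main}]
There is a constant $C$ such that for any $\ell\ge1$ every free Borel action of $\Z^4$ admits a Borel rectangular partition with side lengths in $[\ell,C\ell]$ and regulation number at most $6$. Consequently, $\gamma_B(4)=6$.
\end{theorem-nn}

The value six leaves little room. Suppose that an edge of a box in $\R^4$ passes through a hyperplane which cuts all the other boxes around that edge. Then there are at least three more boxes on either side of the hyperplane, seven in total. Thus the usual way of filling the space around given boxes, by slicing it into layers, is not available.

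The proof has two parts. Section \ref{sec:borel} reduces the problem, in any dimension, to finding a periodic tiling of $\R^n$ whose flat walls are bounded. Such walls can be shifted independently, and small shifts suffice to lay the tiling on all orbits in a Borel way. The remaining sections construct the tiling in $\R^4$. We view a tiling of $\R^3$ as an evolving tiling of the plane, and the fourth coordinate as a deformation of this evolution. The language of movies is borrowed from the theory of knotted surfaces \cite{CS}.

\subsection{Notations}

A \textbf{box} in $\R^n$ is a product of $n$ compact intervals of positive length. A \textbf{box partition} is a locally finite cover of $\R^n$ by boxes with disjoint interiors. Its \textbf{multiplicity} is the largest number of boxes that contain a common point. Passing to a coarser partition does not increase the multiplicity. A \textbf{wall} is a connected component of the union of all those facets of boxes that lie in a given hyperplane $\{x_i=a\}$, and $i$ is called the direction of the wall. A box partition is \textbf{periodic} if it is invariant under a lattice $p_1\Z\times\dots\times p_n\Z$.

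Boxes in the plane are called \textbf{cells}. A planar box partition has multiplicity at most $4$, and a point that lies in exactly three cells is a \textbf{T-junction}. A \textbf{chord} of a cell is a segment that cuts it into two cells. The chord is \textbf{plain} if both of its endpoints are T-junctions after the cut. On $\R^n$ we use the supremum norm.

\section{Borel partitions from periodic ones}\label{sec:borel}

In this section $\Z^n$ acts freely and in a Borel way on $X$. For $x,y$ in the same orbit, $x-y\in\Z^n$ is the element that takes $y$ to $x$, and $\dist$ is the graph metric given by the standard generators $e_1,\dots,e_n$.

We need the existence of toasts, which is due to S.~Gao, S.~Jackson, E.~Krohne, and B.~Seward \cite{GJKS} (see also \cite[Theorem 5.5]{MU}, and \cite[Section 2.1]{BKS} for the present formulation). For any $R$ there is a Borel family $\mathcal T$ of finite sets, each contained in an orbit, such that $\mathcal T$ covers $X$ and for any distinct $K,K'\in\mathcal T$ either $\dist(K,K')>R$ or the $R$-neighborhood of one of them is contained in the other.

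The first lemma uses the familiar device of absorbing a mismatch in a wide collar. This goes back to A.~Katok \cite{Katok} and D.~Rudolph \cite{Rudolph}, and was carried out for Borel flows by K.~Slutsky \cite{Slutsky}.

\begin{lemma}\label{lem:theta}
For any integer $L\ge1$ and any $\epsilon>0$ there is a Borel map $\theta:X\to\R^n/L\Z^n$ such that for all $x$ and $j$ the class $\theta(e_j\cdot x)-\theta(x)-e_j$ has a representative of norm at most $\epsilon$.
\end{lemma}

\begin{proof}
Pick an integer $r\ge L/\epsilon$ and let $\mathcal T$ be as above for $R=2r+2$. Choose points $z_K\in K$ in a Borel way. Call the maximal members of $\mathcal T$ properly contained in $K$ the children of $K$. For a child $K'$ let $v_{K'}\in[0,L)^n$ be congruent to $z_K-z_{K'}$ modulo $L\Z^n$. For $x\in K$ set
\[
 \theta_K(x)=(x-z_K)+\sum_{K'}\max\Bigl\{0,\,1-\frac{\dist(x,K')}{r}\Bigr\}v_{K'},
\]
where the sum is over the children of $K$. Distinct children are more than $R$ apart, so for adjacent $x,y\in K$ we have $\|\theta_K(y)-\theta_K(x)-(y-x)\|\le L/r\le\epsilon$.

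Let $K(x)$ be the smallest member of $\mathcal T$ containing $x$, and let $\theta(x)$ be the class of $\theta_{K(x)}(x)$. Take adjacent points $x$ and $y$. If $K(x)=K(y)$, the estimate above applies. Otherwise these two sets are nested, say $K'=K(x)\subsetneq K(y)=K$, and $y\notin K'$. Any member of $\mathcal T$ that properly contains $K'$ contains $y$, so $K'$ is a child of $K$. Since $y\notin K'$, the point $x$ is at distance at least $R$ from the children of $K'$. Hence $\theta_{K'}(x)=x-z_{K'}\equiv\theta_K(x)$, and the estimate applies again.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $n\ge2$ and suppose that $\R^n$ has a periodic box partition $\mathcal P$ of multiplicity at most $m$ all of whose walls are bounded. There is $C$, depending only on $\mathcal P$, such that for any $\ell\ge1$ the space $X$ admits a Borel rectangular partition with side lengths in $[\ell,C\ell]$ and regulation number at most $m$.
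\end{proposition}

\begin{proof}
After rescaling the axes, $\mathcal P$ is invariant under $\Z^n$. Its walls are compact, and there are finitely many of them modulo $\Z^n$. We may therefore find $D,\eta>0$ such that all walls have diameter at most $D$ and distinct walls of the same direction are at least $\eta$ apart. Sides of boxes then have lengths in $[\eta,D]$. Pick points $p_W\in W$ on the walls, periodically in $W$. Let $\epsilon<1/(4n)$ be so small that $2n\epsilon(1+2D/\eta)\le1/4$, set $L=\lceil4\ell/\eta\rceil$, and take $\theta$ from Lemma \ref{lem:theta}.

Identify an orbit with $\Z^n$. The small representatives in Lemma \ref{lem:theta} add up to zero around every unit square, because $4\epsilon<L$. Thus $\theta$ lifts to a map $x\mapsto x+g(x)$, where $g:\Z^n\to\R^n$ has increments of norm at most $\epsilon$ and is unique up to a constant in $L\Z^n$. Multilinear interpolation extends $g$ to an $n\epsilon$-Lipschitz map on $\R^n$. The map $\Psi(p)=(\mathrm{id}+g)^{-1}(Lp)$ is then well defined, and
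\[
 \|\Psi(p)-\Psi(p')-L(p-p')\|\le2n\epsilon L\|p-p'\|.
\]

For a wall $W\subseteq\{x_i=a\}$ put $c_W=\lfloor\Psi_i(p_W)\rfloor+1/2$, and set $u_i=c_W/L-a$ on $W$. If $p$ and $p'$ lie on distinct walls of direction $i$, then
\[
 |u_i(p)-u_i(p')|\le2n\epsilon\bigl(\|p-p'\|+2D\bigr)+1/L\le\tfrac12\|p-p'\|.
\]
Extend each $u_i$ to a $\frac12$-Lipschitz function on $\R^n$. The map $\Phi=L(\mathrm{id}+u)$ is a homeomorphism of $\R^n$. Its coordinate $\Phi_i$ is strictly increasing in $x_i$ and equals $c_W$ on each wall $W$ of direction $i$.

Let $B\in\mathcal P$ have its facets in the walls $W_i^{\pm}$, and let $B'=\prod_i[c_{W_i^-},c_{W_i^+}]$. Then $\Phi(\inter B)\subseteq\inter B'$ and $\Phi(\partial B)\subseteq\partial B'$. So $\Phi(\inter B)$ is both open and closed in $\inter B'$, whence $\Phi(B)=B'$. It follows that the boxes $B'$ form a box partition of multiplicity at most $m$. They have half-integer vertices and side lengths in $[L\eta/2,\,3LD/2]$, so they come from a rectangular partition of the orbit.

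By periodicity this partition does not depend on the lift of $\theta$, and it does not depend on the origin chosen in the orbit. The rectangle containing $x$ is a Borel function of the values of $\theta$ within a bounded distance from $x$. We have thus obtained the required Borel partition.
\end{proof}

\section{Movies}\label{sec:movies}

Let $\Lambda=1000\Z^2$ act on $\R^2$ and on $\R^3=\R^2\times\R$. From now on all partitions are $\Lambda$-invariant and all cells have diameter at most $10$. Whatever is done to a cell, a box, or a segment is tacitly done to all of its $\Lambda$-translates, and these objects are counted modulo $\Lambda$. The third coordinate $z$ is called \textbf{time}.

A \textbf{movie} is a planar box partition $M_z$ that depends on time and changes only at a locally finite set of moments. At each such moment one \textbf{event} takes place: either a single cell is split into several cells, or several cells merge into a single one. Every cell is required to have a bounded lifetime. The products of cells with their lifetimes form a box partition of $\R^3$, which we identify with the movie. It has multiplicity at most $5$, because at the moment of an event a point lies in at most four cells of the finer partition and in at most one additional cell of the coarser one.

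Two movies are \textbf{adjacent} if they differ in finitely many boxes and their coarsest common refinement has multiplicity at most $5$. A \textbf{path} is a finite sequence of movies in which consecutive terms are adjacent.

\begin{lemma}\label{lem:moves}
Let $M$ and $M'$ be movies that agree outside a bounded time interval $J$. They are adjacent in each of the following cases.
\begin{enumerate}[(i)]
\item\label{it:refine} $M'$ refines $M$.
\item\label{it:retile} $M'$ is obtained by taking two or more cells of $M$ whose lifetime is exactly $J$ and replacing them by another partition of their union.
\item\label{it:chord} There is a segment $c$ such that, throughout $J$, the segment $c$ is a plain chord of a cell of $M_z$ and $M'_z$ is the result of cutting along $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \eqref{it:refine} is obvious. In \eqref{it:retile} the cells in question are born at one splitting and die at one merger. Using the common refinement of the two partitions of their union therefore gives a movie, and this movie refines both $M$ and $M'$.

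For \eqref{it:chord}, take each box of $M$ whose interior meets $c\times J$, cut it at those endpoints of $J$ that are interior to its lifetime, and cut the part over $J$ along $c$. The resulting partition $N$ refines $M$ and $M'$. We count the boxes of $N$ that contain a point $(p,z)$, where $z\in J$. If $M$ has no event at $z$, then near the level $z$ the partition $N$ coincides with $M'$. So assume that $M$ has an event at $z$.

Suppose that $z$ is interior to $J$. For $p\notin c$ the count is the same as in $M$. A point $p\in c$ lies in at most two cells of $M$ both before and after $z$, since $c$ is plain. Hence $(p,z)$ lies in at most three boxes of $M$. At most two of them are cut, which gives at most five.

Suppose now that $z$ is an endpoint of $J$, say the left one, and let $A=A_1\cup A_2$ be the cell that is cut by $c$ just after $z$. This cell is born at $z$, for otherwise $M'$ would have two events at that moment. So for $p\notin c$ the count is again the same as in $M$. Let $p\in c$. If the event of $M$ is a splitting, the count is at most $3+1$. Otherwise the event is a merger into $A$. As $M'$ is a movie, one of $A_1,A_2$ must already be a cell just before $z$. Then $p$ lies in at most three cells just before $z$, and the count is at most $3+2$.
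\end{proof}

In the situation of item \eqref{it:chord} we say that $c$ is \textbf{drawn} during $J$, or \textbf{erased} if we pass from $M'$ to $M$. Each time we do this below, the outcome is a movie for the same two reasons. An event that occurs next to $c$ during $J$ affects only one side of $c$. And when $c$ appears at the moment of another event, the two changes lie in one cell and together amount to a single splitting; likewise when $c$ disappears.

\section{Windmill movies}\label{sec:windmill}

Our starting point is the Pythagorean tiling by squares of sides $1$ and $3$, shown in Figure \ref{fig:windmill}. For $i,j\in\Z$ take the segment of length $4$ centered at $i(2,1)+j(-1,2)$, horizontal if $i+j$ is even and vertical otherwise. These segments are called \textbf{bars}. A bar has \textbf{type} $0$, $1$, $2$, or $3$ according as $(i,j)$ is congruent modulo $2$ to $(0,0)$, $(1,0)$, $(1,1)$, or $(0,1)$. Types are read modulo $4$.

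A bar of type $k$ ends on two bars of type $k+1$, its \textbf{supports}. Two bars of type $k-1$ end on it, its \textbf{loads}. They come from opposite sides, and they meet it at the two points at distance $1$ from its center. Every square has one side on a bar of each type.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.45]
\clip (-4.6,-3.6) rectangle (5.6,4.6);
\foreach \ii in {-3,...,3}{\foreach \jj in {-3,...,3}{
 \pgfmathtruncatemacro{\xx}{2*(\ii)-(\jj)}
 \pgfmathtruncatemacro{\yy}{(\ii)+2*(\jj)}
 \pgfmathtruncatemacro{\pp}{mod((\ii)+(\jj)+10,2)}
 \ifnum\pp=0 \draw (\xx-2,\yy)--(\xx+2,\yy);
 \else \draw (\xx,\yy-2)--(\xx,\yy+2);\fi}}
\foreach \xx/\yy/\kk in {0/0/0,2/1/1,-2/-1/1,1/3/2,-3/1/2,3/-1/2,-1/-3/2,-1/2/3,1/-2/3}
 \node[fill=white,inner sep=1pt] at (\xx,\yy) {\small$\kk$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.55]
\foreach \xx/\yy in {0/3.6,5.5/3.6,0/0,5.5/0}{
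 \draw (\xx,\yy)--(\xx,\yy+2.5) (\xx+4,\yy)--(\xx+4,\yy+2.5);
 \draw[thick] (\xx,\yy+2)--(\xx+4,\yy+2);
 \draw (\xx+1,\yy)--(\xx+1,\yy+1.4);}
\draw (1,5)--(1,5.6) (6.5,5)--(6.5,5.6) (1,1.4)--(1,2);
\draw (5.5,5)--(6.5,5) (0,1.4)--(4,1.4) (5.5,1.4)--(9.5,1.4);
\node at (2.5,5.95) {$s$};
\node at (1.4,4.2) {$w$};
\node at (8,1) {\small cap};
\end{tikzpicture}
\caption{Bars with their types, and the retraction of $w$ from $s$.}
\label{fig:windmill}
\end{figure}

Bars will be allowed to shift slightly. A \textbf{copy} of a bar $s$ is a parallel segment that runs between the current copies of the supports of $s$. Its signed distance from the line of $s$, the \textbf{offset}, must lie in $(-1/100,1/100)$.

Let a segment $w$ end on a copy of $s$, and let $A$ and $B$ be the cells adjacent to $w$ at this end. Choose a line parallel to $s$ that crosses $A$ and $B$, at a distance from $s$ strictly between $1/100$ and $1/10$. To \textbf{retract} $w$ is to perform three events: cut $A$ along the line, cut $B$ along the line, and merge the two thin cells next to $s$. The two chords are the \textbf{halves} of the \textbf{cap} of $w$, and the part of $w$ that was removed is its \textbf{tip}. To \textbf{release} $w$ is to do the opposite: split the cell behind the cap by a new tip, and then remove the halves one at a time.

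A \textbf{windmill movie} comes with a locally finite family of disjoint compact time intervals, called \textbf{windows}, each of which is assigned to a bar. All events occur in the interiors of windows, and outside the windows the partition is formed by one copy of each bar. In a window of $s$, either load of $s$ may be retracted from $s$ before the midpoint of the window, and it is then released after the midpoint. While both loads are retracted, the copy of $s$ is a plain chord. It may then be removed before the midpoint, with a new copy appearing after the midpoint, and we call this a \textbf{break} of $s$. There are no other events.

A \textbf{sheet} of $s$ is the copy that lives between two consecutive breaks. It is \textbf{free} if its lifetime meets no window of a load of $s$. The goal of this section is to show that a free sheet can be replaced.

Fix a free sheet of a bar $\lambda$, which we take to be vertical. Each load of $\lambda$ has a tip that appears in the window where the sheet is born and stays until the window where the sheet dies. Nothing else ends on the sheet. Between these two windows, the cells adjacent to the sheet change in only two ways. In windows of the supports of $\lambda$ the sheet may be retracted. In windows of the vertical bars on the far sides of these cells, vertical halves of caps come and go next to those bars.

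We shall temporarily replace the sheet by several \textbf{posts}, joined by horizontal segments close to the loads. A post is a vertical segment with offset in $(-1/100,1/100)$. It is born at a splitting in the first of the two windows of $\lambda$ and dies at a merger in the second. A \textbf{long} post joins the two supports. A \textbf{short} post joins one support to a fixed T-junction, its \textbf{foot}, located within $1/10$ of a load.

A post may be retracted in windows of the supports that it reaches, and it must be retracted whenever such a support is absent. If several posts are retracted in one window, they go one after another, each along a line closer to the support than the previous one, and they are released in the opposite order. Thus every cap extends in both directions to the nearest vertical segments that have not yet been retracted. To \textbf{omit} a post means to leave out the post and its caps, and to prolong every segment that ended on it to the next vertical segment.

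\begin{lemma}\label{lem:short}
Let $w$ be a short post on which nothing ends except caps of other posts. There is a path to the movie in which $w$ is omitted.
\end{lemma}

\begin{proof}
We may assume that $w$ reaches the upper support. Consider a window of this support. Let $v_1,\dots,v_k$ be the halves of caps of other posts that end on $w$, in the order of appearance, and let $J_1\supset\dots\supset J_k$ be their lifetimes. Let $J_{k+1}$ be the interval from the first event of the retraction of $w$ to the last event of its release, which is empty if $w$ is not retracted. It is contained in the preceding intervals.

Outside the intervals $J_1$ of the various windows $w$ is a plain chord, and we erase it there. The windows can now be treated separately. We show by induction on $k$ how to omit a piece of $w$ that lives exactly during $J_1$ and stands on a fixed T-junction.

Suppose that $k\ge1$, and that $v_1$ comes from the right (see Figure \ref{fig:short}). The cell $A$ below $v_1$ has lifetime $J_1$, and its left side runs from the foot of $w$ to $v_1$. All posts that are retracted later have their caps above $v_1$. So the cell to the left of $w$ at this height has a plain horizontal chord $h$, slightly above $v_1$, throughout $J_1$. Draw $h$ during $J_1$. The cell $B$ below $h$ then has lifetime $J_1$ as well, and the bottom sides of $A$ and $B$ are collinear.

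By Lemma \ref{lem:moves}\eqref{it:retile} we may repartition $A\cup B$ by prolonging $v_1$ across $B$ and deleting the part of $w$ below it. Next erase $h$. Now $w$ stands on the prolonged $v_1$, and it is a plain chord during $J_1\setminus J_2$. Erasing it there reduces $k$ by one.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \xx in {0,6.5}{
 \draw (\xx,0) rectangle (\xx+4,2.8);
 \draw[thick] (\xx-0.4,2.8)--(\xx+4.4,2.8);
 \draw (\xx,1.8)--(\xx+2,1.8);
 \node at (\xx+1,2.1) {$h$};
 \node at (\xx+2.3,2.3) {$w$};
 \node at (\xx+3.2,1.55) {$v_1$};}
\draw (2,0)--(2,2.8) (2,1.3)--(4,1.3);
\draw (8.5,1.3)--(8.5,2.8) (6.5,1.3)--(10.5,1.3);
\node at (1,0.7) {$B$};
\node at (3,0.7) {$A$};
\draw[->] (4.7,1.3)--(5.8,1.3);
\end{tikzpicture}
\caption{Passing half of a cap through $w$.}
\label{fig:short}
\end{figure}

Suppose that $k=0$ and that $w$ is retracted. Between the retraction and the release, $w$ is a plain chord joining its foot to its cap. Erase it from just after the retraction until just before the release. During this time the cap is itself a plain chord, and we erase it on a slightly smaller interval. Two groups of events remain, one around the retraction and one around the release. Each group takes place inside a rectangle that is a single cell immediately before and immediately after it. Both are removed by Lemma \ref{lem:moves}\eqref{it:refine}.
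\end{proof}

\begin{lemma}\label{lem:long}
Suppose that the sheet is replaced by two long posts $w$ and $w'$, both born before and dying after the tips of the loads, with each load ending on the nearer post. There is a path to the movie in which $w$ is omitted.
\end{lemma}

\begin{proof}
We may assume that $w$ lies to the left of $w'$. Let $y$ be the height of the tip that ends on $w$, and let $J$ be its lifetime. Outside $J$ the post $w$ is a plain chord, and we erase it there. Using Lemma \ref{lem:short} backwards, add a short post $u$ slightly to the left of $w$. It lives during $J$, has its foot on the tip, reaches the upper support, and is the first to be retracted in every window of that support.

Let $\delta=1/100$. During $J$ draw three plain horizontal chords: $h$ from $u$ to $w$ at height $y+\delta$, and $h^+,h^-$ from $w$ to $w'$ at heights $y+2\delta$ and $y-\delta$ (see Figure \ref{fig:long}). The cell below $h$ and the cell between $h^-$ and $h^+$ both have lifetime $J$. By Lemma \ref{lem:moves}\eqref{it:retile} we may repartition their union by prolonging $h$ and the tip to $w'$ and deleting the part of $w$ between them. Then erase $h^+$ and $h^-$.

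\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \xx in {0,7.5}{
 \draw (\xx,0)--(\xx+3,0) (\xx+1.5,0)--(\xx+1.5,2.3);
 \draw (\xx+4.5,-1.4)--(\xx+4.5,2.3);
 \draw (\xx+1.5,0.7)--(\xx+3,0.7);
 \draw (\xx+3,1.4)--(\xx+4.5,1.4) (\xx+3,-0.7)--(\xx+4.5,-0.7);
 \draw (\xx+3,-1.4)--(\xx+3,0) (\xx+3,0.7)--(\xx+3,2.3);
 \node at (\xx+1.5,2.6) {$u$};
 \node at (\xx+3,2.6) {$w$};
 \node at (\xx+4.5,2.65) {$w'$};
 \node at (\xx+2.25,1) {$h$};
 \node at (\xx+3.8,1.75) {$h^+$};
 \node at (\xx+3.8,-1.05) {$h^-$};
 \node at (\xx+0.7,-0.35) {\small tip};}
\draw (3,0)--(3,0.7);
\draw (10.5,0)--(12,0) (10.5,0.7)--(12,0.7);
\draw[->] (5.4,0.4)--(6.6,0.4);
\end{tikzpicture}
\caption{Passing a load through $w$.}
\label{fig:long}
\end{figure}

The post $w$ has fallen into two short posts, one with its foot on $h$ and the other with its foot on the tip. Only caps end on them, so Lemma \ref{lem:short} allows us to omit both. Now $h$ is a plain chord from $u$ to $w'$. We erase it, and finally omit $u$ by Lemma \ref{lem:short}.
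\end{proof}

\begin{proposition}\label{prop:replace}
Consider a free sheet in a windmill movie. Let $E$ be a set of windows of its supports that lie within its lifetime, and suppose that $E$ includes all such windows in which a break occurs. There is a path to a windmill movie in which the sheet is replaced by a new one, with any prescribed different offset, that is retracted exactly in the windows of $E$. The other sheets change only in the lengths of their tips.
\end{proposition}

\begin{proof}
Form the movie in which the old and the new sheet are both present as long posts. Let the new one be born just after the old one and die just before it, and let it be retracted first in the windows they share. By Lemma \ref{lem:long} this movie is joined by a path to each of the two movies in which one of the posts is omitted.
\end{proof}

\section{Six boxes at a point}\label{sec:main}

A \textbf{round} of type $k$ is a time interval that contains exactly one window of each bar of type $k$, with a break in each of them, and meets no other windows. A windmill movie made of disjoint rounds is described by the bi-infinite word of their types. A \textbf{$k$-gap} is a subword that runs from one letter $k$ to the next. It carries one sheet of each bar of type $k$. We call the gap \textbf{free} if it contains no letter $k-1$, and in this case all of its sheets are free.

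Applying Proposition \ref{prop:replace} to the sheets of a free $k$-gap one at a time, we can carry out the following operations along a path.
\begin{enumerate}[(a)]
\item\label{op:move} Replace the sheets of the gap without changing the word.
\item\label{op:insert} Insert a letter $k+1$ anywhere in the gap. For this we choose new windows, replace the sheets by ones that are also retracted in these windows, and then erase each bar of type $k+1$ near the midpoint of its new window.
\item\label{op:delete} Delete a letter $k+1$ from the gap, provided that the sheets of type $k+1$ before and after this letter have the same offset. For this we first draw these bars during the times when they are absent. We then replace the sheets of the gap by ones that are not retracted in this round, and discard its windows.
\end{enumerate}
After each operation we let the sheets of the $k$-gap have offset $1/200$, applying the proposition twice when necessary. New windows are taken to be disjoint from all windows used earlier.

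\begin{theorem}\label{thm:periodic}
There is a periodic box partition of $\R^4$ of multiplicity at most $6$ all of whose walls are bounded.
\end{theorem}

\begin{proof}
Let $M^0$ be a windmill movie, periodic in time with period $p$, in which all offsets are zero and whose word is
\[
 \cdots\,212030\,212030\,212030\,\cdots.
\]
Call a plane in $\R^3$ \textbf{old} if it contains a facet of $M^0$. Old planes form a locally finite family. Whenever the constructions of Section \ref{sec:windmill} introduce a new post, a new cap, an auxiliary chord, or a new moment for an event, we choose it off the old planes.

Up to the period, the word has six gaps:
\[
 02120,\qquad 20302,\qquad 030,\qquad 212,\qquad 1203021,\qquad 3021203.
\]
Only the first two are free. We claim that the sheets of the other four can be replaced as well. Transform a subword as follows:
\[
 0212\,030\,2120\ \longrightarrow\ 0212\,30303\,2120\ \longrightarrow\ 0212\,3003\,2120\ \longrightarrow\ 0212\,33\,2120.
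\]
In detail, the steps are these.
\begin{enumerate}[1.]
\item Apply \eqref{op:move} to the two outer gaps $02120$.
\item Use \eqref{op:insert} to insert two letters $3$ into the free gap $20302$.
\item Apply \eqref{op:move} to the two free gaps $303$. The middle $3$ lies in a free $2$-gap, and it can now be deleted by \eqref{op:delete}.
\item The former gap $030$ has become the free gap $00$. Apply \eqref{op:move} to it. All three $0$-gaps now have offset $1/200$, so \eqref{op:delete} deletes both letters $0$ from the free gap $3003$.
\item The former gap $1203021$ has become the free gap $123321$. Apply \eqref{op:move} to it.
\end{enumerate}
Along this path the original sheets of the gaps $02120$, $20302$, $030$, and $1203021$ are replaced, each over its whole lifetime. Adding $2$ to all the letters preserves the periodic word up to a shift. This gives a second path, which does the same for $212$ and $3021203$.

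Next we locate the facets of the movies on these two paths. Every segment stays within distance $1/5$ of a parallel bar. Every event occurs in a window of some bar $s$ and within distance $10$ of $s$. To each sheet of $M^0$ we assign the following compact subsets of old planes, called its \textbf{territories}.
\begin{itemize}
\item The part of its line within distance $1/5$ of its bar, multiplied by its lifetime.
\item For each of its caps, in a window of a support $s$: the part of the line of the cap within distance $1/5$ of $s$, multiplied by the window.
\item For each event of its birth, death, retractions, and releases, at a moment $z$ in a window of a bar $s$: the closed $10$-neighborhood of $s$, multiplied by $\{z\}$.
\end{itemize}
The territories in any one old plane, together with their $\Lambda$-translates, are pairwise disjoint and locally finite.

Along our paths, every facet that lies in an old plane lies in a territory. Indeed, nothing new is put in these planes, tips and caps are prolonged only during their lifetimes, and breaks are filled in only at offset $1/200$. Moreover, right after a sheet of $M^0$ has been replaced over its whole lifetime, its territories contain no facets. So every territory, after a time shift by a multiple of $p$, is free of facets in some movie on one of the two paths.

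Between any two adjacent movies on the paths we interpolate as follows: subdivide boxes one at a time until the coarsest common refinement is reached, and then merge boxes in the same manner. All the partitions so obtained have multiplicity at most $5$, and their facets are covered by parallel facets of the two movies. Run each of the two resulting sequences forwards and then backwards, so that it returns to $M^0$.

Choose $K$ so large that the boxes affected by either sequence lie in a time interval of length less than $Kp$. For each of the two sequences and each $r\in\{0,\dots,K-1\}$, perform it simultaneously at all the time shifts $(r+jK)p$, $j\in\Z$. Concatenate these $2K$ loops and repeat the result periodically. We get a sequence $(\mathcal P_t)_{t\in\Z}$ of box partitions of $\R^3$ of multiplicity at most $5$. Of any two consecutive terms, one is obtained from the other by subdividing a family of pairwise disjoint boxes.

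Partition $\R^4$ into the sets $B\times[t,t'+1]$, where $t,\dots,t'$ is a maximal run of indices for which $B$ is a box of the partition. All runs are finite, since each territory is vacated periodically and the sequence returns periodically to $M^0$. We thus have a periodic box partition. A point $(q,t)$ with integer $t$ lies in at most five boxes that come from the finer of $\mathcal P_{t-1}$ and $\mathcal P_t$, and in at most one additional box that comes from the coarser one. Hence the multiplicity is at most $6$.

It remains to bound the walls. A wall in a hyperplane $t=\mathrm{const}$ is one of the subdivided boxes. Any other wall lies in $\Pi\times\R$ for a plane $\Pi\subseteq\R^3$. If $\Pi$ is old, the wall lies over a single territory, and it cannot pass the values of $t$ at which this territory is vacated.

If $\Pi$ is not old, the wall cannot pass the values of $t$ at which $\mathcal P_t=M^0$. So it belongs to one loop and to one time shift, and is bounded in $t$ and $z$. It is also bounded in the first two coordinates. When $\Pi$ is parallel to the time axis, this is because the $1/5$-neighborhoods of parallel bars are disjoint. When $\Pi=\{z=z_0\}$, the moment $z_0$ lies in a unique window used in this loop, and the $10$-neighborhoods of the $\Lambda$-translates of its bar are disjoint.
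\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for any $\ell\ge1$ every free Borel action of $\Z^4$ admits a Borel rectangular partition with side lengths in $[\ell,C\ell]$ and regulation number at most $6$. Consequently, $\gamma_B(4)=6$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:transfer} to the partition of Theorem \ref{thm:periodic}. For large $\ell$ the resulting partition is nondegenerate, so $\gamma_B(4)\le6$. The opposite inequality is the lower bound of Gao and Jackson in \eqref{eq:GJ}.
\end{proof}

\begin{remark}
We do not determine $\gamma_c(4)$, since Lemma \ref{lem:theta} relies on a toast, which cannot be chosen clopen. Nor do we determine $\gamma_B(n)$ for $n\ge5$. By Proposition \ref{prop:transfer}, the equality $\gamma_B(n)=n+2$ would follow from a periodic box partition of $\R^n$ with bounded walls and multiplicity $n+2$.
\end{remark}

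\end{document}
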